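\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Exact Logarithmic Terms in the R\'enyi Strong Converse for Quantum Privacy Amplification and Soft Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-parameter R\'enyi information quantities give the strong converse exponents of privacy amplification and soft covering under the R\'enyi divergence of order $\beta<1$. This is known for classical sources at every such order, and for quantum side information when $\beta\ge\frac12$. These results determine the divergence at blocklength $n$ up to $o(n)$. We determine it up to $O(1)$, for every finite classical-quantum source, every rate and every order $\beta\in(0,1)$ of the sandwiched divergence. Strictly between the first-order threshold and a critical rate, the linear term is followed by a positive multiple of $\log n$. Its coefficient is given by one of four explicit formulas, according to whether a tilted ensemble commutes with its average and whether it is singular. At all other rates, and for $\beta>1$, there is no logarithmic term. Every $2$-universal hash family attains the expansion for $\beta<1$. We also characterize the one-shot order-$\beta$ trace functional in both tasks within the factor $e/(e-1)$, in every dimension.
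\end{abstract}

\section{Introduction}
When a key is extracted too fast, or a covering code is too small, the R\'enyi divergence between the real and the ideal state grows linearly with the blocklength. The slope is the strong converse exponent. Li, Li and Yu \cite{LLY} found it for classical privacy amplification and soft covering at all orders $\beta\in(0,\infty)$. For $\beta<1$ their formulas involve a two-parameter conditional entropy \cite{HT,RGT} and a two-parameter mutual information. Earlier cases of privacy amplification are due to Hayashi and Tan \cite{HT}, and the case $\beta=\frac12$ was obtained independently by Berta and Yao \cite{BY}.

These exponents have since been extended to quantum side information under the sandwiched divergence. For privacy amplification, Rubboli and Tomamichel \cite{RT} treated $\beta=\frac12$, and Li, Yao and Hayashi \cite{LYH} treated $\beta\in[1,2]$. Li, Qiu and Zhang \cite{LQZ} treated privacy amplification for $\beta>2$ and soft covering for all $\beta\ge\frac12$, and noted that the method of \cite{RT} extends to $\beta\in(\frac12,1)$. For the trace distance, where the exponents are different, see \cite{RC,CGLQ}; the one-shot bounds of Regula and Cheng \cite{RC} are tight up to constant factors. To our knowledge, the term that follows the linear one for $\beta<1$ has not been determined, even for classical sources.

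\subsection{Our Contributions}
\begin{enumerate}
\item For both tasks and all $\beta\in(0,1)$, we prove that the divergence at blocklength $n$ equals
\[
nE+\frac{\kappa}{1-\beta}\log n+O(1),
\]
with $E$ and $\kappa$ explicit (Theorems~\ref{thm:pa} and~\ref{thm:sc}). No nondegeneracy assumption is made, and the boundary rates are included. For classical sources $\kappa$ has two forms, which parallel the distinction between singular and nonsingular channels in channel coding \cite{AW}. Two further forms occur only for quantum sources.
\item For quantum side information and $\beta<\frac12$, the exponent $E$ itself is new. The sandwiched divergence fails data processing in this range, and our proof does not use that property. It also shows that the two-parameter quantities are additive for all $0<\beta\le\alpha<1$.
\item We give one-shot upper and lower bounds that differ by $\frac1{1-\beta}\log\frac{e}{e-1}$, for every source. They combine the submodularity of $\Tr A^\beta$ \cite{Sagnol} with an argument from submodular optimization \cite{CCPV}.
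\end{enumerate}
We also record the expansion for $\beta>1$, which follows routinely from the noncommutative Rosenthal inequality.

\subsection{Organization}
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:core} proves one estimate for random sums of operators. Sections~\ref{sec:pa} and~\ref{sec:sc} apply it to privacy amplification and soft covering, and Section~\ref{sec:con} concludes. The Appendix contains two standard lemmas.

\section{Notation and Preliminaries}\label{sec:not}
\subsection{Basic Notation}
Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. Functions of a singular positive operator are taken on its support. We write $\|\cdot\|_p$ for the Schatten norms, $\|\cdot\|$ for the operator norm, $|t|^+=\max\{t,0\}$ and $[M]=\{1,\dots,M\}$. The relation $f\lesssim g$ means $f\le Cg$ for all large $n$, and $f\asymp g$ means that this holds in both directions. These constants, and those in $O(1)$, may depend on the source, the orders and the rate, but not on $n$.

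\subsection{R\'enyi Divergence and Information Measures}
Let $\beta\in(0,1)\cup(1,\infty)$ and $\gamma=\frac{1-\beta}{2\beta}$. The sandwiched R\'enyi divergence \cite{MDSFT,WWY} is
\[
D_\beta(\rho\|\sigma)=\frac{1}{\beta-1}\log Q_\beta(\rho\|\sigma),\qquad Q_\beta(\rho\|\sigma)=\Tr(\sigma^\gamma\rho\sigma^\gamma)^\beta .
\]
A source is a state $\rho_{XE}=\sum_xP(x)|x\rangle\langle x|\otimes\rho^x$. Without loss of generality $P(x)>0$ and $\rho_E>0$. Put $H_\beta(X|E)=-D_\beta(\rho_{XE}\|\id\otimes\rho_E)$ and $I_\beta(X:E)=D_\beta(\rho_{XE}\|\rho_X\otimes\rho_E)$. The symbols $D$, $H$, $I$ without an index denote the von Neumann quantities.

An \emph{ensemble} consists of weights $\mu(x)>0$ and nonzero operators $B_x\ge0$ with $\sum_x\mu(x)B_x>0$. Its $n$-fold power has product weights and tensor product operators. A source defines two ensembles,
\begin{equation}\label{eq:ens}
\text{pa:}\quad \mu(x)=1,\ \ B_x=P(x)\rho_E^\gamma\rho^x\rho_E^\gamma;\qquad\qquad
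\text{sc:}\quad \mu(x)=P(x),\ \ B_x=\rho_E^\gamma\rho^x\rho_E^\gamma .
\end{equation}
Both satisfy $\sum_x\mu(x)B_x=\rho_E^{1/\beta}$. For $\beta<1$, $\alpha\in[\beta,1]$ and a state $\tau>0$, set
\[
\theta=\frac\beta\alpha,\qquad u=\frac1{2\beta}-\frac1{2\alpha},\qquad
Z(\alpha,\tau)=\sum_x\mu(x)\Tr(\tau^{-u}B_x\tau^{-u})^\alpha,\qquad Z(\alpha)=\inf_\tau Z(\alpha,\tau).
\]
For $\alpha<1$, the two-parameter quantities are
\[
\widetilde H_{\alpha,\beta}(X|E)=\frac{\log Z_{\rm pa}(\alpha)}{1-\alpha},\qquad
\widetilde I_{\alpha,\beta}(X:E)=\frac{\log Z_{\rm sc}(\alpha)}{\alpha-1}.
\]
They are the club-sandwiched quantities of \cite{RGT} and \cite{LQZ} with second parameter $\frac{\beta-\alpha}{\beta(1-\alpha)}$. For classical sources they agree with those of \cite{LLY} (Corollary~\ref{cor:add}).

\section{Two-Parameter Quantities and Random Operator Sums}\label{sec:core}
Throughout this section, fix $\beta\in(0,1)$ and an ensemble $(\mu,B)$.

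\subsection{Stationary Pairs}
For a pair $(\alpha,\tau)$, define the tilted operators and a number $\Delta$ by
\begin{equation}\label{eq:tilt}
\omega_x=\frac{(\tau^{-u}B_x\tau^{-u})^\alpha}{Z(\alpha,\tau)},\qquad
\Delta=\sum_x\mu(x)\Tr\omega_x\log\omega_x-\Tr\tau\log\tau .
\end{equation}
The pair is \emph{stationary} if $\sum_x\mu(x)\omega_x=\tau$. Each endpoint has exactly one stationary state: $\tau\propto\sum_x\mu(x)B_x^\beta$ for $\alpha=\beta$, and $\tau\propto(\sum_x\mu(x)B_x)^\beta$ for $\alpha=1$. Let $\Delta_\beta$ and $\Delta_1$ be the corresponding values of $\Delta$.

\begin{lemma}\label{lem:stat}
The following statements hold.
\begin{enumerate}
\item The function $Z$ is continuous on $[\beta,1]$. For each $\alpha$, a stationary pair attains $Z(\alpha)$.
\item At a stationary pair, with $\tau$ held fixed and for any $r\in\mathbb R$,
\begin{equation}\label{eq:der}
\frac{\partial}{\partial(1/\alpha)}\,\frac{r+\log Z(\alpha,\tau)}{\alpha}=r-\Delta .
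\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Since $\sum_x\mu(x)B_x>0$, we have $Z(\alpha,\tau)\ge c\|\tau^{-1}\|^{2u\alpha}$ for a constant $c>0$. Hence the infimum is attained, and is continuous, for $\alpha>\beta$. At $\alpha=\beta$ the value does not depend on $\tau$. Continuity there follows from $\sum_x\mu(x)\Tr B_x^\alpha\le Z(\alpha)\le Z(\alpha,\tau_0)$ with any fixed $\tau_0$.

Put $G=\tau^{-2u}$ and write $Z=\sum_x\mu(x)\Tr(B_x^{1/2}GB_x^{1/2})^\alpha$. Its differential in $G$ is
\begin{equation}\label{eq:dZ}
\mathrm dZ=\alpha Z\,\Tr\Big[G^{-1/2}\Big(\sum_x\mu(x)\omega_x\Big)G^{-1/2}\dd G\Big].
\end{equation}
For $u>0$, the constraint $\Tr G^{-1/(2u)}=1$ has gradient proportional to $G^{-1/2}\tau G^{-1/2}$. At a minimizer, $\sum_x\mu(x)\omega_x$ is therefore proportional to $\tau$, and both have trace one.

For Statement 2, differentiate $Z$ in $1/\alpha$. The derivative of $G$ is $G\log\tau$, which contributes $\alpha Z\Tr\tau\log\tau$ by \eqref{eq:dZ}. The outer power contributes $-\alpha Z(\log Z+\sum_x\mu(x)\Tr\omega_x\log\omega_x)$. So the derivative of $\log Z$ is $-\alpha(\log Z+\Delta)$, which gives \eqref{eq:der}.
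\end{IEEEproof}

We call a stationary pair
\begin{itemize}
\item \emph{commuting} if every $\omega_x$ commutes with $\tau$;
\item \emph{singular} if, for all $x,x'$, eigenvectors of $\omega_x$ and $\omega_{x'}$ with different positive eigenvalues are orthogonal.
\end{itemize}
The operators $\omega_x$ of a commuting pair need not commute with each other. Define $\kappa(\alpha,\tau)$ by
\begin{equation}\label{eq:kappa}
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|cc}
\kappa(\alpha,\tau)&\text{nonsingular}&\text{singular}\\\hline
\text{commuting}&\dfrac{\beta}{2\alpha}&\dfrac12\\
\text{noncommuting}&\dfrac\beta2&\dfrac{1+\beta}2-\dfrac\beta{2\alpha}
\end{array}
\end{equation}

Let $j$ run over the positive eigenvalues $e^{-a_j}$ of all the $\omega_x$, counted with multiplicity. Let $e_j$ be the corresponding eigenvectors, orthonormal for each $x$, and let $\mu_j$ be the weight of the corresponding $x$. For a commuting pair, choose the $e_j$ to be eigenvectors of $\tau$. Write $\tau=\sum_le^{-b_l}|f_l\rangle\langle f_l|$. Following Nussbaum and Szko{\l}a \cite{NS}, define a probability distribution and two random variables by
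\[
\Pr[j,l]=\mu_je^{-a_j}|\langle e_j|f_l\rangle|^2,\qquad a=a_j,\qquad b=b_l .
\]
Stationarity gives $\E(b-a)=\Delta$. Let $V$ be the variance of $b-a$.

\begin{lemma}\label{lem:chi}
For a stationary pair and $s\in\mathbb R$, put
\[
\chi_1(s)=\Big\|\tau^{-1/4}\sum_x\mu(x)\omega_x^{1-is}\,\tau^{-1/4}\Big\|_2^2,\qquad
\chi_2(s)=\sum_x\mu(x)\big\|\omega_x^{1/4}\tau^{-is}\omega_x^{1/4}\big\|_2^2 .
\]
\begin{enumerate}
\item If the pair is nonsingular, then $\chi_1(s)\le e^{-cs^2}$ near $s=0$ for some $c>0$.
\item If the pair is noncommuting, then the same bound holds for $\chi_2$.
\item If the pair is singular, there is a Hermitian $T$ commuting with $\tau$ such that $Te_j=a_je_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Expanding the norms gives
\begin{align*}
\chi_1(s)&=\sum_{j,j'}\mu_j\mu_{j'}e^{-a_j-a_{j'}}|\langle e_j|\tau^{-1/2}|e_{j'}\rangle|^2\cos\big(s(a_j-a_{j'})\big),\\
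\chi_2(s)&=\sum_{l,l'}\sum_x\mu(x)|\langle f_l|\omega_x^{1/2}|f_{l'}\rangle|^2\cos\big(s(b_l-b_{l'})\big).
\end{align*}
In each sum the coefficients are nonnegative and add up to one. So the bound holds as soon as one nonzero frequency has a positive coefficient. If this fails for $\chi_2$, then each $\omega_x^{1/2}$ commutes with $\tau$.

Suppose it fails for $\chi_1$, and put $\tau_t=\sum_{j:a_j=t}\mu_je^{-t}|e_j\rangle\langle e_j|$. Then $\tau_t\tau^{-1/2}\tau_{t'}=0$ for $t\ne t'$. The positive operators $X_t=\tau^{-1/4}\tau_t\tau^{-1/4}$ thus have orthogonal supports and sum to $\tau^{1/2}$. They therefore commute with $\tau$, and $\tau_t=X_t\tau^{1/2}=X_t^2$. So the $\tau_t$ have orthogonal supports, and the pair is singular.

Finally, for a singular pair let $T$ equal $t$ on the support of $\tau_t$. It commutes with every $\omega_x$, and hence with $\tau$.
\end{IEEEproof}

\subsection{Problem and Main Result}
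A \emph{$\lambda$-sample} is a random operator $A=\sum_xN_xB_x$, where the $N_x$ are nonnegative integers with $\E N_x=\lambda\mu(x)$. It is \emph{regular} if
\begin{equation}\label{eq:reg}
\E N_xN_{x'}\le\lambda^2\mu(x)\mu(x')+\lambda\mu(x)\boldsymbol 1\{x=x'\}\qquad\text{for all }x,x' .
\end{equation}
Independent Poisson multiplicities give a regular sample for every $\lambda>0$. We want to estimate $\E\Tr A^\beta$. Define
\begin{equation}\label{eq:W}
\psi(B|S)=\Tr(S+B)^\beta-\Tr S^\beta,\qquad
W(\lambda)=\inf_{S\ge0}\Big\{\Tr S^\beta+\lambda\sum_x\mu(x)\psi(B_x|S)\Big\}.
\end{equation}

\begin{proposition}[One-Shot Bounds]\label{prop:one}
Every $\lambda$-sample satisfies $\E\Tr A^\beta\le W(\lambda)$. Moreover, $\E\Tr A^\beta\ge(1-e^{-1})W(\lambda)$ in each of the following cases.
\begin{enumerate}
\item The $N_x$ are independent Bernoulli variables.
\item The weights $\mu$ form a probability distribution, $\lambda=M$, and $A$ is the sum of $M$ independent draws from the ensemble.
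\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The identity $z^\beta=\frac{\beta\sin\pi\beta}{\pi}\int_0^\infty t^{\beta-1}\log(1+z/t)\dd t$ gives
\begin{equation}\label{eq:psi}
\psi(B|S)=\frac{\beta\sin\pi\beta}{\pi}\int_0^\infty t^{\beta-1}\log\det\big(\id+B^{1/2}(S+t)^{-1}B^{1/2}\big)\dd t .
\end{equation}
Thus $\psi(B|S)$ is nonnegative and decreases in $S$. Adding one operator at a time, we get
\begin{equation}\label{eq:sub}
\psi\Big(\sum_iB_i\Big|S\Big)\le\sum_i\psi(B_i|S).
\end{equation}
Hence $\Tr A^\beta\le\Tr(S+A)^\beta\le\Tr S^\beta+\sum_xN_x\psi(B_x|S)$, which proves the upper bound.

For the lower bound we adapt the argument of \cite{CCPV}. In Case 1, let $A_t$ be the Bernoulli sample of intensity $t\lambda$, and put $F(t)=\E\Tr A_t^\beta$. Let $A_t^{x}\le A_t$ be the same sum without the term $x$. Then
\[
F'(t)=\lambda\sum_x\mu(x)\E\psi(B_x|A_t^{x})\ge\lambda\sum_x\mu(x)\E\psi(B_x|A_t)\ge W(\lambda)-F(t).
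\]
As $F(0)=0$, this yields $F(1)\ge(1-e^{-1})W(\lambda)$. In Case 2, let $F_m$ be the expectation after $m$ draws. The definition of $W$ gives $F_{m+1}-F_m\ge(W(M)-F_m)/M$, so $F_M\ge(1-(1-1/M)^M)W(M)$.
\end{IEEEproof}

From now on $r\in\mathbb R$ is fixed, $\lambda_n\asymp e^{nr}$, and $A_n$ is a $\lambda_n$-sample of the $n$-fold ensemble. Put
\begin{equation}\label{eq:Phi}
\Phi(r)=\min_{\alpha\in[\beta,1]}\frac\beta\alpha\big(r+\log Z(\alpha)\big).
\end{equation}
If $r\notin(\Delta_\beta,\Delta_1)$, set $\kappa=0$. Otherwise set $\kappa=\kappa(\alpha,\tau)$, where $\alpha$ is any minimizer in \eqref{eq:Phi} and $(\alpha,\tau)$ is any stationary pair attaining $Z(\alpha)$.

\begin{theorem}\label{thm:core}
We have $\E\Tr A_n^\beta\lesssim n^{-\kappa}e^{n\Phi(r)}$, with a constant that does not depend on the samples. For regular samples,
\[
\E\Tr A_n^\beta\asymp n^{-\kappa}e^{n\Phi(r)} .
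\]
\end{theorem}

In particular, $\kappa$ does not depend on the choices made. We prove the two bounds for an arbitrary stationary pair, and select the pair afterwards. Given such a pair, let
\[
q=\begin{cases}n^{-1/2},&\beta<\alpha<1\text{ and }V>0\\1,&\text{otherwise.}\end{cases}
\]
Let $q_c=q$ if the pair is commuting and $q_c=1$ if not. Let $q_s=q$ if it is singular and $q_s=1$ if not. Define
\begin{equation}\label{eq:Theta}
\Theta_n=q^\beta q_c^{\theta-\beta}q_s^{1-\theta}\big(e^{r}Z(\alpha,\tau)\big)^{n\theta},\qquad \delta=nr+\log\frac{q_c}{q_s}.
\end{equation}
When $q=n^{-1/2}$, the prefactor of $\Theta_n$ is exactly $n^{-\kappa(\alpha,\tau)}$.

In the next two proofs we rescale the $B_x$ so that $Z(\alpha,\tau)=1$. This is allowed because both $\Tr A_n^\beta$ and $\Theta_n$ are homogeneous of degree $\beta$. We work with the $n$-fold powers and omit the index $n$. Thus
\[
B_x=\tau^u\omega_x^{1/\alpha}\tau^u,\qquad\sum_x\mu(x)\omega_x=\tau,
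\]
and $(a,b)$ is a sum of $n$ i.i.d.\ pairs. The operator $T$ is replaced by the sum of its $n$ copies, and $\chi_1,\chi_2$ remain the single-letter functions. We write $\hat a_x=-\log\omega_x$, $\hat b=-\log\tau$ and $U=b-a-\delta$.

\subsection{Proof of the Achievability Part}
\begin{proposition}\label{prop:ach}
Let $(\alpha,\tau)$ be stationary. Assume that $\beta<\alpha<1$ and $r=\Delta$, or that $\alpha=1$ and $r\ge\Delta$, or that $\alpha=\beta$ and $r\le\Delta$. Then regular samples satisfy $\E\Tr A_n^\beta\gtrsim\Theta_n$.
\end{proposition}
\begin{IEEEproof}
We count the eigenvalues of $A$ on each scale by a second moment bound, and then integrate over the scales.

\textit{Step 1: Spectral windows.} If $\beta<\alpha<1$, let $I=J=[0,L]$, where $L$ is the constant in Lemma~\ref{lem:BE}. At the endpoints let $L=1$. Take $I=[0,\infty)$ and $J=[0,1]$ if $\alpha=1$, and take $I=[0,1]$ and $J=[0,\infty)$ if $\alpha=\beta$. For $k\in\mathbb R$, define
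\[
\Pi_k=\boldsymbol 1\{\hat b-k\in J\},\qquad \Pi_{x,k}=\boldsymbol 1\{\hat a_x+\delta-k\in I\},\qquad Y_{x,k}=\Pi_k\omega_x\Pi_{x,k}\Pi_k,
\]
where $\Pi_{x,k}$ lies in the support of $\omega_x$. Put $Y_k=\sum_xN_xY_{x,k}$. In all three cases $C_k=e^{-u(k+L)}\tau^{-u}\Pi_k$ is a contraction, and
\[
C_kB_xC_k=e^{-2u(k+L)}\Pi_k\omega_x^{1/\alpha}\Pi_k\ge c_kY_{x,k},\qquad c_k=e^{-(1/\beta-1)(k+L)+(1/\alpha-1)\delta}.
\]
The ordered eigenvalues of $A$ therefore dominate those of $c_kY_k$. By the Cauchy--Schwarz inequality, for any $t'>0$,
\begin{equation}\label{eq:PZ}
\E\Tr\frac{A}{A+c_kt'}\ge\E\Tr\frac{Y_k}{Y_k+t'}\ge\frac{(\E\Tr Y_k)^2}{\E\Tr Y_k^2+t'\,\E\Tr Y_k}.
\end{equation}

\textit{Step 2: Integration over the scales.} Define
\[
g_0(k)=\sum_x\mu(x)\Tr Y_{x,k},\quad
g_1(k)=e^{k}\Big\|\sum_x\mu(x)Y_{x,k}\Big\|_2^2,\quad
g_2(k)=e^{k-\delta}\sum_x\mu(x)\|Y_{x,k}\|_2^2,
\]
and let $G_i=\int_{\mathbb R}g_i(k)\dd k$. Since $\Tr Y_{x,k}Y_{x',k}\ge0$, condition \eqref{eq:reg} gives
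\[
\E\Tr Y_k=\lambda g_0(k),\qquad \E\Tr Y_k^2\le\lambda^2e^{-k}g_1(k)+\lambda e^{\delta-k}g_2(k).
\]
Choose $t'=(q/q_s)e^{nr-k}$ in \eqref{eq:PZ}. Then $c_kt'=t_0e^{-k/\beta}$, where $t_0\asymp(q/q_s)e^{nr+(1/\alpha-1)\delta}$ does not depend on $k$. Substitute $t=t_0e^{-k/\beta}$ in
\[
\Tr A^\beta=\frac{\sin\pi\beta}{\pi}\int_0^\infty t^{\beta-1}\Tr\frac A{A+t}\dd t .
\]
Using the Cauchy--Schwarz inequality once more, we obtain
\begin{equation}\label{eq:low}
\E\Tr A^\beta\gtrsim t_0^\beta\int_{g_0>0}\frac{g_0^2}{g_1+\frac{q_c}{q_s}g_2+\frac q{q_s}g_0}\dd k
\ge\frac{t_0^\beta\,G_0^2}{G_1+\frac{q_c}{q_s}G_2+\frac q{q_s}G_0}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
G_0\asymp q,\qquad G_1\lesssim q^2/q_s,\qquad G_2\lesssim q^2/q_c .
\end{equation}
Given this, \eqref{eq:low} yields $\E\Tr A^\beta\gtrsim t_0^\beta q_s\asymp\Theta_n$, as required.

\textit{Step 3: The first moment.} We have $g_0(k)=\Pr[b-k\in J,\ a+\delta-k\in I]$. If $\beta<\alpha<1$, then $G_0=\E\,\big|L-|U|\big|^+$, and $G_0\asymp q$ by Lemma~\ref{lem:BE}. If $\alpha=1$, then $\Pr[U\le0]\le G_0\le1$. If $\alpha=\beta$, then $\Pr[U\ge0]\le G_0\le1$. At the endpoints $\delta=nr$, so the assumption on $r$ and Lemma~\ref{lem:BE} give $G_0\asymp1$.

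Next, $\sum_x\mu(x)Y_{x,k}\le\tau\Pi_k\le e^{-k}\id$ and $Y_{x,k}\le e^{\delta-k}\id$. Hence $G_1,G_2\le G_0$. This proves the bound on $G_1$ when $q_s=q$, and the bound on $G_2$ when $q_c=q$.

\textit{Step 4: The second moments.} It remains to treat $q=n^{-1/2}$. We must show $G_1\lesssim1/n$ for a nonsingular pair and $G_2\lesssim1/n$ for a noncommuting pair. Take $s_0\in(0,1/L]$ so small that the relevant bound of Lemma~\ref{lem:chi} holds on $[-s_0,s_0]$. The function
\[
\varphi(t)=2\Big(\frac{\sin(s_0t/2)}{s_0t/2}\Big)^2=\int_{-s_0}^{s_0}\hat\varphi(s)e^{ist}\dd s,\qquad\hat\varphi(s)=\frac2{s_0}\Big(1-\frac{|s|}{s_0}\Big),
\]
dominates the indicator of $[0,L]$. Recall that $0\le X\le X'$ implies $\|X\|_2\le\|X'\|_2$.

Since $\|\tau^{1/4}\Pi_k\|\le e^{-k/4}$ and $\omega_x\Pi_{x,k}\le\omega_x\varphi(\hat a_x+\delta-k)$,
\[
g_1(k)^{1/2}\le\Big\|\Pi_k\tau^{-1/4}\sum_x\mu(x)\omega_x\varphi(\hat a_x+\delta-k)\,\tau^{-1/4}\Pi_k\Big\|_2
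\le\int\hat\varphi(s)\,\|\Pi_kX(s)\|_2\dd s,
\]
where $X(s)=\tau^{-1/4}\sum_x\mu(x)\omega_x^{1-is}\tau^{-1/4}$. This operator is a tensor power, so $\|X(s)\|_2^2=\chi_1(s)^n$. As $\int\Pi_k\dd k=L\id$, Minkowski's inequality in $L^2(\mathrm dk)$ gives
\[
G_1^{1/2}\le\sqrt L\int\hat\varphi(s)\chi_1(s)^{n/2}\dd s\lesssim n^{-1/2}.
\]

Similarly, $\|Y_{x,k}\|_2=\|\Pi_{x,k}\omega_x^{1/2}\Pi_k\omega_x^{1/2}\Pi_{x,k}\|_2$. From $\|\omega_x^{1/4}\Pi_{x,k}\|\le e^{(\delta-k)/4}$ and $\Pi_k\le\varphi(\hat b-k)$, we get
\[
e^{(k-\delta)/2}\|Y_{x,k}\|_2\le\int\hat\varphi(s)\,\big\|\Pi_{x,k}\omega_x^{1/4}\tau^{-is}\omega_x^{1/4}\big\|_2\dd s .
\]
As $\int\Pi_{x,k}\dd k\le L\id$, Minkowski's inequality in $L^2(\mu\times\mathrm dk)$ gives
\[
G_2^{1/2}\le\sqrt L\int\hat\varphi(s)\chi_2(s)^{n/2}\dd s\lesssim n^{-1/2}.
\]
This proves \eqref{eq:claim}.
\end{IEEEproof}

\subsection{Proof of the Optimality Part}
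\begin{proposition}\label{prop:opt}
For every stationary pair and every $r$, the $n$-fold ensemble satisfies $W(\lambda_n)\lesssim\Theta_n$.
\end{proposition}
\begin{IEEEproof}
If $\alpha=\beta$, the choice $S=0$ in \eqref{eq:W} gives $W(\lambda)\le\lambda$. If $\alpha=1$, take $S=\lambda\tau^{1/\beta}$. Concavity gives $\psi(B|S)\le\beta\Tr BS^{\beta-1}$, and so $W(\lambda)\le(1+\beta)\lambda^\beta$.

Now let $\beta<\alpha<1$, so that $\beta<\theta<1$. Put $\eta=\frac12\min\{\theta,1-\theta\}$. For a singular pair, let $\epsilon=\min\{\eta,\frac{\theta-\beta}2,\frac\beta4\}$ and let $T$ be as in Lemma~\ref{lem:chi}. For a nonsingular pair, let $\epsilon=0$ and $T=0$. We choose
\[
S=c\,\tau^{1/\beta}e^{-\epsilon|\hat b-T-\delta|},\qquad c=\frac{e^{\delta/\alpha}}\Lambda,\qquad\Lambda=\frac{q_c}q .
\]
When $\epsilon>0$, the operator $T$ equals $a_j$ on a $\tau$-invariant subspace containing $e_j$. Expanding $\tau=\sum_j\mu_je^{-a_j}|e_j\rangle\langle e_j|$ and using Lemma~\ref{lem:BE}, we get in both cases
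\begin{equation}\label{eq:S}
\Tr S^\beta=c^\beta\,\E e^{-\epsilon\beta|U|}\lesssim c^\beta q_s .
\end{equation}

Each $B_x$ is the sum of the operators $|v_j\rangle\langle v_j|$ over its indices $j$, where $v_j=e^{-a_j/(2\alpha)}\tau^ue_j$. For $t=c\,e^{\xi-(a_j+\delta)/\beta}$ with $\xi\in\mathbb R$, direct substitution gives
\[
\langle v_j|(S+t)^{-1}|v_j\rangle=\Lambda\,\E[\,m(U,\xi)\mid j\,],\qquad
m(U,\xi)=\frac{e^{-2uU}}{e^{-U/\beta-\epsilon|U|}+e^\xi}.
\]
Also $t^\beta=c^\beta e^{-\delta}e^{-a_j}e^{\beta\xi}$, and $\mu_je^{-a_j}$ is the probability of $j$. So \eqref{eq:psi} and \eqref{eq:sub} imply
\begin{equation}\label{eq:up}
\sum_x\mu(x)\psi(B_x|S)\lesssim c^\beta e^{-\delta}\int_{\mathbb R}e^{\beta\xi}\,\E\log\big(1+\Lambda\,\E[\,m(U,\xi)\mid j\,]\big)\dd\xi .
\end{equation}
Write $w=\xi+U/\beta$. Since $2u=(1-\theta)/\beta$, $|U|\le|w|+|\xi|$ and $\epsilon\le\eta$,
\[
m(U,\xi)\le e^{\epsilon|U|-\theta\xi}\frac{e^{\theta w}}{1+e^w}\le e^{\epsilon|\xi|-\theta\xi}\,e^{-\eta|w|}.
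\]
Apply $\log(1+z)\le z^p/p$, with $p=1$ for $\xi\ge0$ and $p=\alpha/2$ for $\xi<0$. By the choice of $\epsilon$, there is $\zeta>0$ such that the integrand in \eqref{eq:up} is at most a constant times
\[
e^{-\zeta|\xi|}\,\E\big(\Lambda\,\E[e^{-\eta|w|}\mid j\,]\big)^p .
\]
We show that this expectation is $\lesssim q_c$, uniformly in $\xi$.
\begin{itemize}
\item For a noncommuting pair, $\Lambda=1/q$. Jensen's inequality and Lemma~\ref{lem:BE} bound the expectation by $(q^{-1}\E e^{-\eta|w|})^p\lesssim1$.
\item For a commuting pair, $\Lambda=1$ and $w$ is a function of $j$. The expectation equals $\E e^{-p\eta|w|}\lesssim q$.
\end{itemize}
Combining this with \eqref{eq:S} and \eqref{eq:up}, we obtain
\[
W(\lambda)\lesssim c^\beta q_s+\lambda c^\beta e^{-\delta}q_c\asymp c^\beta q_s=\Theta_n .
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:core} and Consequences}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:core}]
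By Propositions~\ref{prop:one} and~\ref{prop:opt}, $\E\Tr A_n^\beta\lesssim\Theta_n$ for every stationary pair. With Lemma~\ref{lem:stat}, this gives $\E\Tr A_n^\beta\lesssim e^{n\Phi(r)}$. If $r\ge\Delta_1$ or $r\le\Delta_\beta$, Proposition~\ref{prop:ach} at the corresponding endpoint gives, for regular samples, $\E\Tr A_n^\beta\gtrsim\Theta_n\ge e^{n\Phi(r)}$.

Let $\Delta_\beta<r<\Delta_1$. By \eqref{eq:der}, neither endpoint is a minimizer in \eqref{eq:Phi}. The selected pair thus has $\beta<\alpha<1$, and \eqref{eq:der} gives $r=\Delta$.

Suppose that $V=0$. Then every single-letter $e_j$ is an eigenvector of $\tau$ with eigenvalue $e^{-a_j-r}$. So the positive eigenvalues of the $B_x$ are $Z(\alpha)^{1/\alpha}e^{-2ur-a_j/\beta}$, and $Z(\beta)=Z(\alpha)^\theta e^{-(1-\theta)r}$. This makes the endpoint $\beta$ a minimizer, a contradiction. Hence $V>0$ and $\Theta_n=n^{-\kappa}e^{n\Phi(r)}$. Proposition~\ref{prop:ach} completes the proof.
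\end{IEEEproof}

\begin{corollary}\label{cor:add}
Every stationary pair attains $Z(\alpha)$. Consequently, $\widetilde H_{\alpha,\beta}$ and $\widetilde I_{\alpha,\beta}$ are additive for $0<\beta\le\alpha<1$. If the $B_x$ are diagonal with entries $B_x(y)$, then
\begin{equation}\label{eq:class}
Z(\alpha)^{\beta/\alpha}=\sum_y\Big(\sum_x\mu(x)B_x(y)^\alpha\Big)^{\beta/\alpha}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Given a stationary pair $(\alpha,\tau)$, take $r=\Delta$ and Poisson samples. Apply Proposition~\ref{prop:ach} to this pair, and Propositions~\ref{prop:one} and~\ref{prop:opt} to a stationary pair attaining $Z(\alpha)$. Comparing exponents gives $Z(\alpha,\tau)\le Z(\alpha)$. Additivity follows because tensor products of stationary states are stationary. In the diagonal case, the state with $\tau(y)$ proportional to the $y$-th summand in \eqref{eq:class} is stationary and gives that value.
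\end{IEEEproof}

The diagonal pair just described is commuting. It is singular if and only if, for each $y$, the nonzero values among the $B_x(y)$ are all equal.

For both ensembles in \eqref{eq:ens}, the stationary state at $\alpha=1$ is $\rho_E$. There $Z(1)=1$ and $\mu(x)\omega_x=P(x)\rho^x$.

\section{Application 1: Privacy Amplification}\label{sec:pa}
\subsection{Problem and Main Result}
A hash function $h:\mathcal X\to[M]$ produces the state $\mathcal R_h(\rho_{XE})=\sum_xP(x)|h(x)\rangle\langle h(x)|\otimes\rho^x$. Its best performance is
\[
\mathsf D^{\rm pa}_\beta(\rho_{XE},M)=\min_h D_\beta\Big(\mathcal R_h(\rho_{XE})\Big\|\frac{\id}{M}\otimes\rho_E\Big).
\]
A random $h$ is $2$-universal if $\Pr[h(x)=h(x')]\le1/M$ for all $x\ne x'$. When its seed is public, the divergence is $\frac1{\beta-1}\log\E_hQ_\beta(\mathcal R_h(\rho_{XE})\|\frac{\id}M\otimes\rho_E)$.

In this section we use the ensemble pa. For $\beta<1$, the exponent and the critical rate are
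\begin{align}
E_{\rm pa}(R)&=\max_{\alpha\in[\beta,1]}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{R-\widetilde H_{\alpha,\beta}(X|E)\big\},\label{eq:Epa}\\
R_{\rm pa}&=H(X|E)_\omega,\qquad\omega_{XE}=\frac1{Z(\beta)}\sum_x|x\rangle\langle x|\otimes B_x^\beta ,\nonumber
\end{align}
where the term $\alpha=1$ is read as zero.

\begin{theorem}\label{thm:pa}
Let $\rho_{XE}$ be any source, $R\ge0$ and $M_n=\lceil e^{nR}\rceil$.
\begin{enumerate}
\item For $\beta\in(0,1)$,
\[
\mathsf D^{\rm pa}_\beta(\rho_{XE}^{\otimes n},M_n)=nE_{\rm pa}(R)+\frac{\kappa}{1-\beta}\log n+O(1).
\]
Here $\kappa=0$ if $R\le H(X|E)$ or $R\ge R_{\rm pa}$. Otherwise $\kappa$ is given by \eqref{eq:kappa}, for any maximizer $\alpha$ in \eqref{eq:Epa} and any stationary pair $(\alpha,\tau)$. The same expansion holds for every sequence of $2$-universal families with public seed.
\item For $\beta\in(0,1)$ and every $M$,
\[
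0\le\mathsf D^{\rm pa}_\beta(\rho_{XE},M)+\frac{\log\big(M^\beta W(1/M)\big)}{1-\beta}\le\frac1{1-\beta}\log\frac e{e-1}.
\]
\item For $\beta>1$, $\mathsf D^{\rm pa}_\beta(\rho_{XE}^{\otimes n},M_n)=n|R-H_\beta(X|E)|^++O(1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Main Result}
\begin{IEEEproof}
Let $z$ be uniform on $[M]$ and independent of $h$. Put $N_x=\boldsymbol 1\{h(x)=z\}$. Then $A=\sum_xN_xB_x$ is a $(1/M)$-sample, and
\[
\E_hQ_\beta\Big(\mathcal R_h(\rho_{XE})\Big\|\frac{\id}M\otimes\rho_E\Big)=M^\beta\,\E\Tr A^\beta .
\]
This holds for deterministic $h$ as well. The sample is regular if $h$ is $2$-universal, and the $N_x$ are independent if $h$ is uniformly random. Some realization of a random $h$ performs at least as well as the average. Statement 2 now follows from Proposition~\ref{prop:one}.

For Statement 1, apply Theorem~\ref{thm:core} with $r=-R$. We have $\Delta_1=-H(X|E)$ and $\Delta_\beta=-R_{\rm pa}$. Since $\theta-\beta=\theta(1-\alpha)$,
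\[
\beta R+\theta\big(-R+\log Z(\alpha)\big)=-\theta(1-\alpha)\big\{R-\widetilde H_{\alpha,\beta}(X|E)\big\}.
\]
Therefore $\beta R+\Phi(-R)=-(1-\beta)E_{\rm pa}(R)$, with the same optimizers.

For $\beta>1$, we have $M^\beta\Tr(\E A)^\beta=1$ and $M^{\beta-1}\sum_x\Tr B_x^\beta=(Me^{-H_\beta(X|E)})^{\beta-1}$. Lemma~\ref{lem:ros} bounds $M^\beta\E\Tr A^\beta$ below by the larger of these for every $h$. For uniformly random $h$, it gives an upper bound of $C_\beta$ times their sum. Applying this to $\rho_{XE}^{\otimes n}$ proves Statement 3.
\end{IEEEproof}

\begin{remark}
Let $E=Y$ be classical, $\beta<1$ and $H(X|Y)<R<R_{\rm pa}$. By \eqref{eq:class}, $E_{\rm pa}$ is the exponent of \cite{LLY}. The coefficient of $\log n$ is $\frac1{2(1-\beta)}$ if every $P_{X|Y=y}$ is uniform on its support, and $\frac{\beta}{2\alpha(1-\beta)}$ otherwise. For a quantum source at $\beta=\frac12$, the optimal fidelity studied in \cite{RT} is of exact order $n^{-2\kappa}e^{-nE_{\rm pa}(R)}$.
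\end{remark}

\section{Application 2: Soft Covering}\label{sec:sc}
\subsection{Problem and Main Result}
Draw codewords $X(1),\dots,X(M)$ independently from $P$, and let $\rho^{\mathcal C}=\frac1M\sum_m\rho^{X(m)}$. As in \cite{LLY,LQZ}, the error is
\[
\mathsf D^{\rm sc}_\beta(\rho_{XE},M)=\frac1{\beta-1}\log\E_{\mathcal C}\,Q_\beta(\rho^{\mathcal C}\|\rho_E).
\]
In this section we use the ensemble sc. For $\beta<1$, the exponent and the critical rate are
\begin{align}
E_{\rm sc}(R)&=\max_{\alpha\in[\beta,1]}\frac{\beta(1-\alpha)}{\alpha(1-\beta)}\big\{\widetilde I_{\alpha,\beta}(X:E)-R\big\},\label{eq:Esc}\\
R_{\rm sc}&=D(\omega_{XE}\|\rho_X\otimes\omega_E),\qquad\omega_{XE}=\frac1{Z(\beta)}\sum_xP(x)|x\rangle\langle x|\otimes B_x^\beta ,\nonumber
\end{align}
where the term $\alpha=1$ is again zero.

\begin{theorem}\label{thm:sc}
Let $\rho_{XE}$ be any source, $R\ge0$ and $M_n=\lceil e^{nR}\rceil$.
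\begin{enumerate}
\item For $\beta\in(0,1)$,
\[
\mathsf D^{\rm sc}_\beta(\rho_{XE}^{\otimes n},M_n)=nE_{\rm sc}(R)+\frac{\kappa}{1-\beta}\log n+O(1).
\]
Here $\kappa=0$ if $R\ge I(X:E)$ or $R\le R_{\rm sc}$. Otherwise $\kappa$ is given by \eqref{eq:kappa}, for any maximizer $\alpha$ in \eqref{eq:Esc} and any stationary pair $(\alpha,\tau)$. The same expansion holds if the codewords are only pairwise independent.
\item For $\beta\in(0,1)$ and every $M$,
\[
0\le\mathsf D^{\rm sc}_\beta(\rho_{XE},M)+\frac{\log\big(M^{-\beta}W(M)\big)}{1-\beta}\le\frac1{1-\beta}\log\frac e{e-1}.
\]
\item For $\beta>1$, $\mathsf D^{\rm sc}_\beta(\rho_{XE}^{\otimes n},M_n)=n|I_\beta(X:E)-R|^++O(1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Main Result}
\begin{IEEEproof}
The operator $A=\sum_mB_{X(m)}$ is an $M$-sample, and $Q_\beta(\rho^{\mathcal C}\|\rho_E)=M^{-\beta}\Tr A^\beta$. For pairwise independent codewords,
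\[
\E N_xN_{x'}=M(M-1)P(x)P(x')+MP(x)\boldsymbol 1\{x=x'\},
\]
so the sample is regular. Proposition~\ref{prop:one} gives Statement 2.

Theorem~\ref{thm:core} with $r=R$ gives Statement 1, because $\Delta_1=I(X:E)$, $\Delta_\beta=R_{\rm sc}$ and
\[
-\beta R+\theta\big(R+\log Z(\alpha)\big)=-\theta(1-\alpha)\big\{\widetilde I_{\alpha,\beta}(X:E)-R\big\}.
\]
For $\beta>1$, Lemma~\ref{lem:ros} shows that $M^{-\beta}\E\Tr A^\beta$ equals $1+(e^{I_\beta(X:E)}/M)^{\beta-1}$ up to factors depending only on $\beta$. This gives Statement 3.
\end{IEEEproof}

\begin{remark}
For a classical channel, singularity means that for each $y$ the nonzero values $P_{Y|X}(y|x)$ coincide. This is the notion of a singular channel used in \cite{AW}.
\end{remark}

\begin{remark}
All four entries of \eqref{eq:kappa} occur in both tasks. Let $X$ be a uniform bit.
\begin{itemize}
\item A binary symmetric channel with crossover probability in $(0,\frac12)$ gives a commuting nonsingular pair.
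\item A binary erasure channel with erasure probability in $(0,1)$ gives a commuting singular pair.
\item The pure states $\cos\phi\,|0\rangle\pm\sin\phi\,|1\rangle$ with $0<\phi<\frac\pi4$ have the stationary state $\tau\propto\rho_E^{1/(\beta(1+2u))}$, which is diagonal and not maximally mixed. The two operators $\omega_x$ have rank one, equal trace and nonzero off-diagonal entries. The pair is noncommuting and singular.
\item The tensor product of the first and third sources gives a noncommuting nonsingular pair.
\end{itemize}
In each case $V>0$. For any $\alpha\in(\beta,1)$, Propositions~\ref{prop:ach} and~\ref{prop:opt} give the stated prefactor at $r=\Delta$.
\end{remark}

\section{Conclusion and Discussion}\label{sec:con}
For all orders $\beta\ne1$ in $(0,\infty)$, we have determined the divergence in privacy amplification and soft covering up to a bounded term. For $\beta<1$, the optimizer that defines the two-parameter quantities controls both the exponent and the logarithmic correction. When the pair is noncommuting, the correction differs from the classical one: $\kappa$ is smaller by $\frac\beta2(\frac1\alpha-1)$.

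We have not determined the bounded term itself, and we have not treated $\beta=1$. The Petz divergence also remains open. There the weight $\rho_E^{1-\beta}$ stays outside the power of the random sum, so the subadditivity \eqref{eq:sub} does not apply.

\appendices
\section{Miscellaneous Lemmas}
\begin{lemma}\label{lem:BE}
Let $S_n$ be a sum of $n$ i.i.d.\ bounded variables with mean $\Delta$ and variance $V$. Put $q=n^{-1/2}$ if $V>0$, and $q=1$ if $V=0$.
\begin{enumerate}
\item For each $\zeta>0$, $\sup_{t\in\mathbb R}\E e^{-\zeta|S_n-t|}\lesssim q$.
\item There is $L>0$ such that $\Pr[|S_n-t|\le L/2]\gtrsim q$, uniformly for $|t-n\Delta|\le\log(1/q)$.
\item $\Pr[S_n\le n\Delta]\gtrsim1$ and $\Pr[S_n\ge n\Delta]\gtrsim1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The case $V=0$ is immediate. For $V>0$, the Berry--Esseen theorem \cite{Feller} shows that the probability of any interval differs from its probability under $\mathcal N(n\Delta,nV)$ by at most $C/\sqrt n$. Every unit interval thus has probability $O(n^{-1/2})$, and summing over unit intervals gives Statement 1. The interval in Statement 2 has Gaussian probability $(1+o(1))L/\sqrt{2\pi nV}$, so any $L>2C\sqrt{2\pi V}$ works. Statement 3 follows from the same approximation.
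\end{IEEEproof}

The next lemma is the noncommutative Rosenthal inequality for positive operators; see \cite{JX}. We include the standard short proof.

\begin{lemma}\label{lem:ros}
Let $\beta>1$, and let $A=\sum_iA_i$ be a finite sum of finitely valued random positive operators. Then
\[
\E\Tr A^\beta\ge\max\Big\{\Tr(\E A)^\beta,\ \sum_i\E\Tr A_i^\beta\Big\}.
\]
If the $A_i$ are independent, then $\E\Tr A^\beta\le C_\beta\big(\Tr(\E A)^\beta+\sum_i\E\Tr A_i^\beta\big)$, where $C_\beta$ depends only on $\beta$.
\end{lemma}
\begin{IEEEproof}
The lower bound follows from the convexity and superadditivity of $\Tr A^\beta$. For independent uniform signs $\varepsilon_i$,
\[
\E_\varepsilon\Big\|\sum_i\varepsilon_iA_i\Big\|_\beta^\beta\le c_\beta^\beta\Big\|\sum_iA_i^2\Big\|_{\beta/2}^{\beta/2}.
\]
This is the noncommutative Khintchine inequality \cite{LP} for $\beta\ge2$, and it follows from concavity for $\beta<2$. Write $\sum_iA_i^2=K^*\operatorname{diag}(A_i)K$, where $K$ is the column with entries $A_i^{1/2}$. H\"older's inequality gives $\|\sum_iA_i^2\|_{\beta/2}\le\|A\|_\beta(\sum_i\Tr A_i^\beta)^{1/\beta}$.

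Put $m=(\E\Tr A^\beta)^{1/\beta}$ and $d=(\sum_i\E\Tr A_i^\beta)^{1/\beta}$. Symmetrization and the Cauchy--Schwarz inequality now yield $m\le\|\E A\|_\beta+2c_\beta\sqrt{md}$. Hence $m\le2\|\E A\|_\beta+4c_\beta^2d$.
\end{IEEEproof}

\end{document}
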